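\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setkomafont{section}{\rmfamily\Large}
\setkomafont{subparagraph}{\rmfamily}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem~\ref{thmmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\naka}{\mathsf{N}}
\newcommand{\trace}{\mathsf{t}}
\newcommand{\trr}{\mathsf{tr}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{{\vee\vee}}

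\begin{document}

\begin{center}
{\Large\bfseries The Modified Trace as Evaluation at the Identity}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Schweigert and Woike, and independently Shibata and Shimizu, showed that the Nakayama functor of a finite tensor category induces a twisted trace on projective objects that is cyclic, non-degenerate and compatible with partial traces. A pivotal structure turns it into a modified trace. We give a short, self-contained proof. Every morphism into the Nakayama image of a projective object is a structure morphism of the defining coend, labeled by a unique linear form. The trace evaluates this form at the identity, and each of its three properties then takes one line. The same description yields the module structure of the Nakayama functor and its expression through the distinguished invertible object, which the earlier proofs take as input.
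\end{abstract}

\section{Introduction and summary}

Let $k$ be an algebraically closed field. A \emph{finite category} is a $k$-linear category $\cC$ that is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Fuchs, Schaumann and Schweigert \cite{fss} described its \emph{(right) Nakayama functor} as the coend
\begin{equation}\label{eqcoend}
\naka M=\int^{Y\in\cC}\cC(M,Y)^*\otimes Y \ .
\end{equation}
From this formula, Schweigert and Woike \cite{sw} extract a \emph{twisted trace} $\trace_P:\cC(P,\naka P)\to k$ for each projective object $P$. Their main theorem \cite[Theorem~3.6]{sw}, on which their trace field theory is based, concerns \emph{finite tensor categories}, i.e.\ finite categories with a rigid bilinear monoidal product and simple unit \cite{eo}. The purpose of this article is to give a simpler proof of it.

\begin{introtheorem}
Let $\cC$ be a finite tensor category with distinguished invertible object $D$.
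\begin{enumerate}
\item[(i)] The twisted trace $(\trace_P)_{P\in\Proj\cC}$ is cyclic and non-degenerate, and it has the right partial trace property.
\item[(ii)] A pivotal structure on $\cC$ determines natural isomorphisms $\cC(P,\naka P)\cong\cC(D\otimes P,P)$ under which the twisted trace becomes a non-degenerate right modified $D$-trace.
\end{enumerate}
\end{introtheorem}

The idea is the following. The coend \eqref{eqcoend} has a structure morphism $[\alpha]:Y\to\naka M$ for every linear form $\alpha$ on $\cC(M,Y)$. If $M=P$ is projective, then \emph{every} morphism $Y\to\naka P$ is of this form for exactly one $\alpha$, and the twisted trace satisfies
\[
\trace_P([\alpha]\circ g)=\alpha(g)\qquad\text{for}\quad g:P\to Y \ .
\]
Non-degeneracy can be read off from this equation. In the cyclicity relation both sides equal $\alpha(g)$, and in the partial trace relation both sides equal $\alpha(\id)$.

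\medskip
Let us compare this with the earlier proofs. In \cite{sw}, the coend is modeled as a finite colimit and pulled out of a hom complex built from a projective resolution. The partial trace property is then obtained from a commutative diagram of coends and a computation in the graphical calculus. Shibata and Shimizu \cite{ss} work with modules over an algebra. They classify twisted traces by means of dual bases and zeroth Hochschild homology, determine the universal dinatural transformation of $A^*\otimes_AM$ explicitly, and verify the partial trace property by a computation with the universal property. (Their classification goes beyond the theorem above; see also \cite{fgjs} for bimodule categories.) Both articles take the isomorphism $\naka\cong D^{-1}\otimes-^\dd$ and its module structure from \cite{fss}. In the pivotal case, modified $D$-traces were first constructed by Geer, Kujawa and Patureau-Mirand \cite{gkp} from the projective cover of the unit, without reference to the coend.

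The proof below needs no interchange of a coend with a hom functor, no chain complexes, no dual bases and no graphical calculus. It uses none of the results of \cite{sw,ss,gkp}. What it needs from \cite{fss} is proved along the way, in Proposition~\ref{propmodule} and Lemma~\ref{lemD}.

Our contribution is this shorter route; its ingredients are known. The representability of $\cC(P,-)^*$ is classical. Describing a Serre functor by representing objects, with a trace obtained from the identity morphism, goes back to Bondal and Kapranov \cite{bk} and to Reiten and Van den Bergh \cite[Section~I.1]{rvdb}; see also \cite[Appendix~A]{chen}. The invariance of Serre traces under partial traces appears, for Fourier--Mukai kernels, in work of C\u{a}ld\u{a}raru and Willerton \cite{cw}.

\subparagraph{Conventions.}
Monoidal categories are treated as strict, with unit $I$. We write $X$ for $\id_X$ inside tensor products. The left dual $X^\vee$ has evaluation $d_X:X^\vee\otimes X\to I$ and coevaluation $b_X:I\to X\otimes X^\vee$. We suppress the canonical isomorphisms $(X\otimes X')^\vee\cong X'^\vee\otimes X^\vee$ and $I^\vee\cong I$. A pivotal structure is a monoidal natural isomorphism $\omega_X:X^\dd\to X$.

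We use two textbook facts about a finite tensor category. First, $\otimes$ is exact in each variable, and $P\otimes X$ and $X\otimes P$ are projective whenever $P$ is \cite[Section~4.2]{egno}. Second, the socle of the projective cover $P_I$ of $I$ is simple and invertible \cite[Section~6.4]{egno}. This socle is the \emph{distinguished invertible object} $D$. Some authors give this name to its inverse; Lemma~\ref{lemD} confirms that our convention is that of \cite{fss,sw}.

\section{The twisted trace of a finite category}

Let $\cC$ be a finite category. A dinatural family of morphisms $\cC(M,Y)^*\otimes Y\to Z$ is the same as a family of linear maps $\cC(M,Y)^*\to\cC(Y,Z)$ that is natural in $Y$. The definition \eqref{eqcoend} therefore says that there is a natural transformation
\[
\cC(M,Y)^*\longrightarrow\cC(Y,\naka M)\ ,\qquad\alpha\longmapsto[\alpha]\ ,
\]
such that every natural transformation $\cC(M,-)^*\to\cC(-,Z)$ has the form $\alpha\mapsto\varphi\circ[\alpha]$ for a unique $\varphi:\naka M\to Z$. For $g:Y'\to Y$ and $h:M\to M'$ we have
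\begin{equation}\label{eqrules}
[\alpha]\circ g=[\alpha(g\circ-)]\ ,\qquad\naka(h)\circ[\alpha]=[\alpha(-\circ h)]\ .
\end{equation}
The first rule is naturality in $Y$, and the second is the definition of $\naka(h)$.

The assignment $M\mapsto\cC(M,-)^*$ preserves cokernels. By the universal property, so does $\naka$: for an exact sequence $M_1\to M_0\to M\to0$, natural transformations out of $\cC(M,-)^*$ are those out of $\cC(M_0,-)^*$ that vanish on $\cC(M_1,-)^*$. This also reduces the existence of the coend to the case of projective objects, which is covered by the next proof.

\begin{lemma}\label{lemkey}
If $P$ is projective, then $\alpha\mapsto[\alpha]$ is a bijection $\cC(P,Y)^*\to\cC(Y,\naka P)$ for every $Y\in\cC$.
\end{lemma}

\begin{proof}
Write $\cC$ as modules over an algebra $A$ and put $E=\Hom_A(P,A)^*$. As $P$ is finitely generated and projective,
\[
\Hom_A(P,Y)^*\cong(\Hom_A(P,A)\otimes_AY)^*\cong\Hom_A(Y,E)
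\]
naturally in $Y$. By the Yoneda Lemma, this isomorphism has the universal property stated above. Hence it is the map $\alpha\mapsto[\alpha]$, up to a unique isomorphism $E\cong\naka P$.
\end{proof}

\begin{definition}\label{deftrace}
The \emph{twisted trace} of $P\in\Proj\cC$ is the linear map
\[
\trace_P:\cC(P,\naka P)\longrightarrow k\ ,\qquad[\alpha]\longmapsto\alpha(\id_P)\ .
\]
\end{definition}

\begin{remark}
This is exactly the trace of \cite[Definition~2.4]{sw}. There, one applies the isomorphisms $\cC(P,\naka P)\cong\int^Y\cC(P,Y)\otimes\cC(P,Y)^*\cong\cC(P,P)^*$ and evaluates at $\id_P$. These isomorphisms send $[\alpha]$ to the class of $\id_P\otimes\alpha$ and then to $\alpha$.
\end{remark}

The first rule in \eqref{eqrules} gives the formula from the introduction:
\begin{equation}\label{eqeval}
\trace_P([\alpha]\circ g)=\alpha(g)\qquad\text{for}\quad\alpha\in\cC(P,Y)^*\ ,\quad g:P\to Y\ .
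\end{equation}

\begin{lemma}\label{lemtrace}
Let $P,Q\in\Proj\cC$ and $Y\in\cC$.
\begin{enumerate}
\item[(i)] Cyclicity: $\trace_Q(f\circ g)=\trace_P(\naka(g)\circ f)$ for all $f:P\to\naka Q$ and $g:Q\to P$.
\item[(ii)] Non-degeneracy: The pairing $\cC(P,Y)\times\cC(Y,\naka P)\to k$, $(g,f)\mapsto\trace_P(f\circ g)$, is non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $f=[\alpha]$ by Lemma~\ref{lemkey}. Then $\trace_Q(f\circ g)=\alpha(g)=\trace_P([\alpha(-\circ g)])=\trace_P(\naka(g)\circ f)$. By Lemma~\ref{lemkey} and \eqref{eqeval}, the pairing in (ii) is that of $\cC(P,Y)$ with its dual space.
\end{proof}

\section{The twisted trace of a finite tensor category and modified traces}

Now let $\cC$ be a finite tensor category. Duality gives a bijection
\[
\cC(U,V\otimes X^\vee)\longrightarrow\cC(U\otimes X,V)\ ,\qquad u\longmapsto u^\flat=(V\otimes d_X)\circ(u\otimes X)\ ,
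\]
natural in $U$, $V$ and $X$. We also use it with $X^\vee$ in place of $X$. To a form $\alpha\in\cC(M\otimes X,Y)^*$ we associate the form $\alpha_X\in\cC(M,Y\otimes X^\vee)^*$ given by $\alpha_X(u)=\alpha(u^\flat)$. The composite
\begin{equation}\label{eqchain}
\cC(M\otimes X,Y)^*\xrightarrow{\ \alpha\mapsto\alpha_X\ }\cC(M,Y\otimes X^\vee)^*\xrightarrow{\ [-]\ }\cC(Y\otimes X^\vee,\naka M)\xrightarrow{\ \flat^{-1}\ }\cC(Y,\naka M\otimes X^\dd)
\end{equation}
is natural in $Y$. Hence there is a unique morphism $\psi_{M,X}:\naka(M\otimes X)\to\naka M\otimes X^\dd$ with
\begin{equation}\label{eqpsi}
(\psi_{M,X}\circ[\alpha])^\flat=[\alpha_X]\qquad\text{for all}\quad Y\in\cC\ ,\quad\alpha\in\cC(M\otimes X,Y)^*\ .
\end{equation}

\begin{remark}
This is the canonical module structure of \cite[Theorem~3.18]{fss}, with respect to which the theorem of \cite{sw} is stated. That structure is the composite
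\[
\naka(M\otimes X)\cong\int^Y\cC(M,Y\otimes X^\vee)^*\otimes Y\cong\int^W\cC(M,W)^*\otimes W\otimes X^\dd\cong\naka M\otimes X^\dd\ .
\]
The middle step maps the term indexed by $Y$ to the term indexed by $W=Y\otimes X^\vee$ along $Y\otimes b_{X^\vee}$. So the composite sends $[\alpha]$ to $([\alpha_X]\otimes X^\dd)\circ(Y\otimes b_{X^\vee})$, and applying $\flat$ to this morphism gives $[\alpha_X]$.
\end{remark}

The next two statements are due to \cite{fss}. We prove them to keep the argument self-contained. Apart from identifying $\psi$ as a module structure, they are needed only for the pivotal part of the theorem.

\begin{proposition}\label{propmodule}
The morphisms $\psi_{M,X}$ are invertible and natural in $M$ and $X$. They satisfy $\psi_{M,I}=\id$ and
\begin{equation}\label{eqcoherence}
\psi_{M,X\otimes X'}=(\psi_{M,X}\otimes X'^\dd)\circ\psi_{M\otimes X,X'}\ .
\end{equation}
\end{proposition}

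\begin{proof}
Each arrow in \eqref{eqchain} is natural in $M$ and $X$, hence so is $\psi$. If $M$ is projective, Lemma~\ref{lemkey} for $M$ shows that \eqref{eqchain} is bijective. By Lemma~\ref{lemkey} for $M\otimes X$, composition with $\psi_{M,X}$ is then a bijection $\cC(Y,\naka(M\otimes X))\to\cC(Y,\naka M\otimes X^\dd)$ for all $Y$, so $\psi_{M,X}$ is invertible. This extends to all $M$, because both sides are right exact in $M$ and every object is a cokernel of a map of projectives.

The equality $\psi_{M,I}=\id$ is clear. The operation $\flat$ for a tensor product is the composite of the operations $\flat$ for its two factors; in particular, $\alpha_{X\otimes X'}=(\alpha_{X'})_X$. Using \eqref{eqpsi} twice, we find
\[
\big((\psi_{M,X}\otimes X'^\dd)\circ\psi_{M\otimes X,X'}\circ[\alpha]\big)^{\flat\flat}=(\psi_{M,X}\circ[\alpha_{X'}])^\flat=[(\alpha_{X'})_X]=[\alpha_{X\otimes X'}]\ .
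\]
This is the equation that characterizes $\psi_{M,X\otimes X'}$.
\end{proof}

Put $L=\naka I$. Then $\psi_{I,M}$ is a natural isomorphism $\naka M\cong L\otimes M^\dd$.

\begin{lemma}\label{lemD}
We have $L^\vee\cong D$, and hence $L\cong D^{-1}$.
\end{lemma}

\begin{proof}
The autoequivalence $-^\dd$ fixes $I$, so $P_I^\dd\cong P_I$ and $\naka P_I\cong L\otimes P_I$. By Lemma~\ref{lemkey}, $\cC(S,L\otimes P_I)\cong\cC(P_I,S)^*$ for every simple object $S$. Thus $L\otimes P_I$ has socle $I$ and is indecomposable.

An exact sequence $0\to L'\to L\to L''\to0$ splits after applying $-\otimes P_I$, since $L''\otimes P_I$ is projective. So $L'\otimes P_I$ or $L''\otimes P_I$ vanishes, and then so does its quotient $L'$ or $L''$. Therefore $L$ is simple, and so is $L^\vee$. Since $\cC(L^\vee,P_I)\cong\cC(I,L\otimes P_I)\neq0$, the object $L^\vee$ is isomorphic to the socle $D$ of $P_I$.
\end{proof}

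From now on we take $L^\vee$ as our model for $D$.

\begin{definition}[{\cite[Definition~3.3]{sw}}]
For $P\in\Proj\cC$ and $X\in\cC$, the \emph{right partial trace} of $f:P\otimes X\to\naka(P\otimes X)$ is
\[
\trr^X(f)=(\psi_{P,X}\circ f)^\flat\circ(P\otimes b_X)\ :\ P\longrightarrow P\otimes X\otimes X^\vee\longrightarrow\naka P\ .
\]
\end{definition}

\begin{proposition}\label{proppartial}
The twisted trace has the right partial trace property: $\trace_P(\trr^X(f))=\trace_{P\otimes X}(f)$ for all $P\in\Proj\cC$, $X\in\cC$ and $f:P\otimes X\to\naka(P\otimes X)$.
\end{proposition}

\begin{proof}
Write $f=[\alpha]$ by Lemma~\ref{lemkey}. The zigzag identity says $(P\otimes b_X)^\flat=\id_{P\otimes X}$, so
\[
\trace_P(\trr^X(f))\overset{\eqref{eqpsi}}{=}\trace_P\big([\alpha_X]\circ(P\otimes b_X)\big)\overset{\eqref{eqeval}}{=}\alpha_X(P\otimes b_X)=\alpha(\id_{P\otimes X})=\trace_{P\otimes X}(f)\ .\qedhere
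\]
\end{proof}

Given a pivotal structure $\omega$, the usual right partial trace of $h:U\otimes X\to V\otimes X$ is
\[
\ptr^X(h)=\big((V\otimes\omega_X^{-1})\circ h\big)^\flat\circ(U\otimes b_X)\ :\ U\longrightarrow V\ .
\]
A \emph{right modified $D$-trace}, called a right $(D,I)$-trace in \cite{gkp}, is a family of linear maps $\trace^D_P:\cC(D\otimes P,P)\to k$, for $P\in\Proj\cC$, such that
\begin{align}
\trace^D_Q(h\circ(D\otimes g))&=\trace^D_P(g\circ h)&&\text{for}\quad h:D\otimes P\to Q\ ,\quad g:Q\to P\ ,\label{eqDcyclic}\\
\trace^D_P(\ptr^X(h))&=\trace^D_{P\otimes X}(h)&&\text{for}\quad h:D\otimes P\otimes X\to P\otimes X\ ,\label{eqDpartial}
\end{align}
where $P,Q\in\Proj\cC$ and $X\in\cC$. It is \emph{non-degenerate} if the pairings $\cC(P,Y)\times\cC(D\otimes Y,P)\to k$, $(g,h)\mapsto\trace^D_P(h\circ(D\otimes g))$, are non-degenerate for all $Y\in\cC$.

\begin{theorem}\label{thmmain}
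Let $\cC$ be a finite tensor category with distinguished invertible object $D$.
\begin{enumerate}
\item[(i)] The twisted trace $(\trace_P)_{P\in\Proj\cC}$ is cyclic and non-degenerate, and it has the right partial trace property.
\item[(ii)] A pivotal structure on $\cC$ determines natural isomorphisms $\cC(P,\naka P)\cong\cC(D\otimes P,P)$ under which the twisted trace becomes a non-degenerate right modified $D$-trace.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lemtrace} together with Proposition~\ref{proppartial}. For (ii), define the natural transformation
\[
e_V=(d_L\otimes\omega_V)\circ(D\otimes\psi_{I,V})\ :\ D\otimes\naka V\longrightarrow V\ .
\]
Since $\psi$ and $\omega$ are invertible and $D=L^\vee$, duality shows that $f\mapsto\widehat f=e_V\circ(D\otimes f)$ is a bijection $\cC(U,\naka V)\to\cC(D\otimes U,V)$, natural in $U$ and $V$. Put $\trace^D_P(\widehat f\,)=\trace_P(f)$. By naturality, Lemma~\ref{lemtrace} turns into \eqref{eqDcyclic} and the non-degeneracy of $\trace^D$.

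As $\omega$ is monoidal, \eqref{eqcoherence} gives
\begin{equation}\label{eqe}
e_{P\otimes X}=(e_P\otimes\omega_X)\circ(D\otimes\psi_{P,X})\ .
\end{equation}
For $f:P\otimes X\to\naka(P\otimes X)$, it follows that
\[
\ptr^X(\widehat f\,)=\big((e_P\otimes X^\dd)\circ(D\otimes(\psi_{P,X}\circ f))\big)^\flat\circ(D\otimes P\otimes b_X)=e_P\circ(D\otimes\trr^X(f))=\widehat{\trr^X(f)}\ .
\]
So \eqref{eqDpartial} is Proposition~\ref{proppartial}.
\end{proof}

The trace field theory of \cite{sw} starts from a \emph{symmetric Frobenius structure}. This consists of a pivotal structure $\omega$ and a natural isomorphism $\tau:\naka\to\id_\cC$ with $\tau_{M\otimes X}=(\tau_M\otimes\omega_X)\circ\psi_{M,X}$.

\begin{corollary}
For a symmetric Frobenius structure $(\omega,\tau)$, the maps $\cC(P,P)\to k$, $h\mapsto\trace_P(\tau_P^{-1}\circ h)$, form a non-degenerate right modified trace on $\Proj\cC$.
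\end{corollary}

\begin{proof}
The condition on $\tau$ is \eqref{eqe} with $(I,\tau)$ in place of $(D,e)$. The proof of Theorem~\ref{thmmain}~(ii) applies with this replacement.
\end{proof}

\end{document}
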